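\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}{Definition}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Se}{\mathbb S^1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\LM}{\mathcal{LM}}

\title{Local automorphisms of classical groups:\\ short proofs via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-map of a group is a local automorphism if its restriction to each two-element subset extends to an automorphism. Moln\'ar and \v Semrl recently determined these maps for $SL_n(\R)$, $SL_n(\C)$, $GL_n(\R)$, $SU_n(\C)$ and $U_n(\C)$, $n\ge3$. We give short proofs of their five theorems, without projective geometry or preserver theorems. Once the map has been normalized at two matrices, the entries of its values can be read off from traces. The method also applies to $GL_n(\C)$, a case that they left open.
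\end{abstract}

\section{Introduction}

The study of linear maps which agree at each point with a derivation or an automorphism of an algebra goes back to Kadison \cite{Kad} and to Larson and Sourour \cite{LaS}. \v Semrl \cite{Sem} gave up linearity and asked instead for agreement at each pair of points. His condition is meaningful for groups as well, and we use it under the name given to it in \cite{MS}.

\begin{defi}
A self-map $\phi$ of a group $G$ is a \emph{local automorphism} if, whenever $a,b\in G$, some automorphism of $G$ sends $a$ to $\phi(a)$ and $b$ to $\phi(b)$.
\end{defi}

Moln\'ar and \v Semrl first considered such maps for groups of operators on an infinite-dimensional Hilbert space \cite{MoS}. In \cite{MS} they turned to matrix groups of degree $n\ge3$. They showed that $SL_n(\R)$ has no local automorphisms other than its automorphisms, and that for $SL_n(\C)$ the only new feature is that a field endomorphism may take the place of a field automorphism. They also settled the cases of $GL_n(\R)$, $SU_n(\C)$ and $U_n(\C)$.

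The chief difficulty with $SL_n(\C)$ is that each pair of matrices comes with its own automorphism of $\C$. In \cite{MS}, a single endomorphism is produced by two applications of the nonsurjective fundamental theorem of projective geometry and a comparison of the resulting semilinear maps. This determines $\phi$ on one conjugacy class, and several further steps extend the formula to the whole group. A shorter argument is given there for $SL_n(\R)$, based on the description of linear preservers of rank-one idempotents. The proof for $SU_n(\C)$ rests on a Wigner-type theorem. We know of no other proofs of these results.

Below we obtain the endomorphism $\sigma$ directly, by setting $\sigma(\tr B)=\tr\phi(B)$ for suitable test matrices $B$. Such a matrix can be chosen with a prescribed spectral idempotent $P$ and, independently, with any prescribed irrational trace. Given $A$, we take the trace to be $\tr(AP)$. An automorphism which agrees with $\phi$ at $A$ and $B$ is then forced to act as $\sigma$ on this one number, and this is enough to compute $\phi(A)$ entry by entry. A simpler version of the argument treats $GL_n(\R)$, $SU_n(\C)$ and $U_n(\C)$ simultaneously. Apart from textbook facts, we use only the classical description of the automorphisms, which is also the starting point of \cite{MS}.

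Several ingredients are borrowed. Normalization at a diagonal operator and one further operator comes from \cite{Sem,Mol}, and traces of products are used in \cite{Mol}. Recovering matrix coefficients by pairing with an element that determines a rank-one idempotent is an idea of \cite{MoS,MS}. From \cite{MS} we also take the matrices $aP+b(I-P)$ and the use of rational eigenvalues to rule out the transposed inverse. What we add is the use of the trace of a test matrix to control the field automorphism, and the observation that the initial normalization already fixes a spanning set of idempotents.

\section{The automorphisms of the groups in question}

Throughout, $n\ge3$ and $\F$ is $\R$ or $\C$. Field endomorphisms are unital, so they fix $\Q$ pointwise; the only one of $\R$ is the identity. An element of $\F\setminus\Q$ is called irrational. We write $X_\theta$ for the result of applying a field endomorphism $\theta$ to the entries of a matrix $X$, and we put $X^\#=(X^{-1})^t$. Thus $X^\#=\overline X$ for unitary $X$. The matrix units are denoted by $E_{jk}$ and the unit circle by $\Se$.

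The following is classical. For (i) see \cite{Die}. Part (ii) combines the continuity theorem of van der Waerden \cite{vdW} with the known form of the continuous automorphisms.

\begin{proposition}\label{P:special}
{\rm (i)} The automorphisms of $SL_n(\F)$ are the maps
$$
X\mapsto SX_\theta S^{-1}\quad\text{and}\quad X\mapsto S(X_\theta)^\# S^{-1},
$$
where $S\in GL_n(\F)$ and $\theta$ is an automorphism of $\F$.

{\rm (ii)} The automorphisms of $SU_n(\C)$ are the maps $X\mapsto SXS^{-1}$ and $X\mapsto SX^\#S^{-1}$, where $S\in U_n(\C)$.
\end{proposition}

Now let $G$ be one of $GL_n(\R)$, $U_n(\C)$, $SU_n(\C)$, and let $\Gamma=\det G$, which is $\R^*$, $\Se$, $\{1\}$, respectively. Put $\widehat G=GL_n(\R)$ in the first case and $\widehat G=U_n(\C)$ in the other two. Let $\cM$ be the set of endomorphisms $g$ of $\Gamma$ for which $\lambda\mapsto g(\lambda)^n\lambda$ is a bijection of $\Gamma$.

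\begin{proposition}\label{P:general}
The automorphisms of $G$ are the maps
$$
X\mapsto g(\det X)SXS^{-1}\quad\text{and}\quad X\mapsto g(\det X^\#)SX^\#S^{-1},
$$
where $S\in\widehat G$ and $g\in\cM$.
\end{proposition}

\begin{proof}
The elements of determinant $1$ form the commutator subgroup $G_1$ of $G$. By Proposition \ref{P:special}, it suffices to describe the automorphisms $\alpha$ which fix $G_1$ pointwise. Applying $\alpha$ to $XYX^{-1}$, $Y\in G_1$, we see that $X^{-1}\alpha(X)$ centralizes $G_1$ and so is scalar. This scalar is multiplicative in $X$ and equals $1$ on $G_1$. Hence $\alpha(X)=g(\det X)X$ for an endomorphism $g$ of $\Gamma$. Such a map is bijective exactly when the induced map $\lambda\mapsto g(\lambda)^n\lambda$ of $G/G_1\cong\Gamma$ is.
\end{proof}

In both propositions, the maps without $\#$ are said to be of the \emph{first type} and the others of the \emph{second type}.

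\section{The local automorphisms of the groups in question}

To \emph{interpolate at $A$ and $B$} means to choose an automorphism which agrees with the given local automorphism $\phi$ at $A$ and $B$. The letters $S,\theta,g$ refer to that automorphism, so their meaning changes from one interpolation to the next.

We begin with the main result, which comprises Theorems 3.1 and 3.2 of \cite{MS}.

\begin{theorem}\label{T:SL}
A self-map $\phi$ of $SL_n(\F)$ is a local automorphism if and only if, for some $T\in GL_n(\F)$ and some field endomorphism $\sigma$ of $\F$, one of the formulas
$$
\phi(A)=TA_\sigma T^{-1},\qquad \phi(A)=T(A_\sigma)^\#T^{-1}
$$
holds for all $A\in SL_n(\F)$. In particular, the local automorphisms of $SL_n(\R)$ are just its automorphisms.
\end{theorem}

Call $B\in SL_n(\F)$ a \emph{test matrix} if $2$ is a simple root of its characteristic polynomial and $1/2$ is not a root. Let $P_B$ be its spectral idempotent for the eigenvalue $2$, that is, the unique rank-one idempotent with $BP_B=P_BB=2P_B$. If $\alpha$ is an automorphism of the first type, then $\alpha(B)$ is a test matrix and
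\begin{equation}\label{E:cov}
P_{\alpha(B)}=S(P_B)_\theta S^{-1}.
\end{equation}
If $\alpha$ is of the second type, then $\alpha(B)$ has the eigenvalue $1/2$ and is not a test matrix.

We need two small lemmas. The second is a standard fact of field theory, used only for the sufficiency part, as it is in \cite{MS}.

\begin{lemma}\label{L:test}
For each rank-one idempotent $P$ and each irrational $t\in\F$, there is a test matrix $B$ with $P_B=P$ and $\tr B=t$.
\end{lemma}

\begin{proof}
After a similarity we have $P=E_{11}$. Take
$$
B=[\,2\,]\oplus\begin{bmatrix}t-n+1&-1/2\\1&0\end{bmatrix}\oplus I_{n-3}.
$$
The eigenvalues of the middle block have product $1/2$ and an irrational sum, so neither of them is rational.
\end{proof}

\begin{lemma}\label{L:ext}
On any finite subset of $\C$, a field endomorphism $\sigma$ of $\C$ agrees with a field automorphism.
\end{lemma}

\begin{proof}
The subset generates a countable field $K$. Transcendence bases of $\C$ over $K$ and over $\sigma(K)$ therefore both have the cardinality of the continuum. A bijection between them extends $\sigma|_K$ to an isomorphism of the two purely transcendental extensions. This in turn extends to their algebraic closures, both of which are $\C$.
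\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SL}]
Sufficiency is clear for $\F=\R$. For $\F=\C$, apply Lemma \ref{L:ext} to the entries of the two given matrices.

Conversely, let $\phi$ be a local automorphism, and put
$$
C=[c_{jk}]=[\min(j,k)],\qquad D=\diag(2,3,\dots,n,1/n!).
$$
Both belong to $SL_n(\Q)$, no entry of $C$ is zero, and $D$ is a test matrix with distinct diagonal entries. Interpolate at $C$ and $D$, and compose $\phi$ with the inverse of the automorphism obtained. We may thus assume that
$$
\phi(C)=C,\qquad \phi(D)=D,
$$
and it suffices to find a field endomorphism $\sigma$ with $\phi(A)=A_\sigma$ for all $A$.

\smallskip
\emph{Step 1: test matrices force the first type.}
An automorphism which fixes the test matrix $D$ is of the first type, and its matrix $S$ commutes with $D$, so $S$ is diagonal. Interpolation at $D$ and a test matrix $B$ therefore shows that $\phi(B)$ is a test matrix. Consequently, every automorphism which agrees with $\phi$ at $B$ is of the first type. By \eqref{E:cov}, interpolation at an arbitrary $A$ and at $B$ gives a field automorphism $\theta$ with
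\begin{equation}\label{E:pair}
\begin{gathered}
\tr\phi(A)=\theta(\tr A),\qquad \tr\phi(B)=\theta(\tr B),\\
\tr\bigl(\phi(A)P_{\phi(B)}\bigr)=\theta\bigl(\tr(AP_B)\bigr).
\end{gathered}
\end{equation}

\emph{Step 2: some idempotents do not move.}
Let $\cP$ consist of the rank-one idempotents $E_{jj}$ and $E_{jj}+E_{jk}$, $j\ne k$. We claim that $P_{\phi(B)}=P_B$ for every test matrix $B$ with $P_B\in\cP$. Interpolation at $D$ and $B$ gives $P_{\phi(B)}=SP_BS^{-1}$ with $S$ diagonal, which settles the case $P_B=E_{jj}$. If $P_B=E_{jj}+E_{jk}$, it gives $P_{\phi(B)}=E_{jj}+sE_{jk}$ for some scalar $s$. The last equation of \eqref{E:pair} with $A=C$ then reads $c_{jj}+sc_{kj}=c_{jj}+c_{kj}$, so $s=1$.

\smallskip
\emph{Step 3: the function $\sigma$.}
For rational $t$ put $\sigma(t)=t$. For irrational $t$ put $\sigma(t)=\tr\phi(B)$, where $B$ is any test matrix of trace $t$. Such a matrix exists by Lemma \ref{L:test}, and by the first line of \eqref{E:pair}, any two of them give the same value. We claim that
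\begin{equation}\label{E:key}
\tr(\phi(A)P)=\sigma(\tr(AP)),\qquad A\in SL_n(\F),\ P\in\cP.
\end{equation}
Let $t=\tr(AP)$ and choose a test matrix $B$ with $P_B=P$. If $t$ is rational, a conjugate of $D$ will do. Otherwise, use Lemma \ref{L:test} to arrange that $\tr B=t$. In either case the field automorphism in \eqref{E:pair} satisfies $\theta(t)=\sigma(t)$. Now \eqref{E:key} follows from Step 2 and the last equation of \eqref{E:pair}.

\smallskip
\emph{Step 4: the entries.}
Let $A=[a_{jk}]$. With $P=E_{jj}$, formula \eqref{E:key} gives $\phi(A)_{jj}=\sigma(a_{jj})$. On the other hand, interpolation at $D$ and $A$ gives $\phi(A)=SA_\theta S^{-1}$ with $S$ diagonal, so $\phi(A)_{jj}=\theta(a_{jj})$ for all $j$ with one and the same $\theta$. Apply this to
$$
A=\begin{bmatrix}x&1&0\\0&y&1\\1-xyz&0&z\end{bmatrix}\oplus I_{n-3}\in SL_n(\F).
$$
We find that $\sigma$ agrees with a field automorphism at any three points $x,y,z$. The choices $z=x+y$ and $z=xy$ show that $\sigma$ is a field endomorphism. Finally, for arbitrary $A$ and $P=E_{jj}+E_{jk}$, formula \eqref{E:key} reads
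$$
\phi(A)_{jj}+\phi(A)_{kj}=\sigma(a_{jj}+a_{kj}).
$$
Hence $\phi(A)_{kj}=\sigma(a_{kj})$, and $\phi(A)=A_\sigma$.
\end{proof}

We pass to the three groups $G$ of Proposition \ref{P:general}. Let $\LM$ be the set of functions $f:\Gamma\to\Gamma$ which agree at any two points with some member of $\cM$. Note that $f(\lambda^{-1})=f(\lambda)^{-1}$ for such $f$.

\begin{theorem}\label{T:G}
Let $G$ be $GL_n(\R)$, $U_n(\C)$ or $SU_n(\C)$. A self-map $\phi$ of $G$ is a local automorphism if and only if, for some $T\in\widehat G$ and some $f\in\LM$, one of the formulas
$$
\phi(A)=f(\det A)TAT^{-1},\qquad \phi(A)=f(\det A^\#)TA^\#T^{-1}
$$
holds for all $A\in G$. In particular, the local automorphisms of $SU_n(\C)$ are just its automorphisms.
\end{theorem}

This comprises Theorems 3.7, 3.10 and 3.11 of \cite{MS}. In the notation used there, $\LM$ is $\LM_r^1$ or $\LM_u$, and $\LM_r^2$ consists of the functions $\lambda\mapsto f(\lambda^{-1})$ with $f\in\LM_r^1$.

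\begin{proof}
Sufficiency is immediate from Proposition \ref{P:general}. For necessity, we choose $C,D\in G$ of determinant $1$, with $D$ diagonal, having distinct eigenvalues, and not similar to $D^{-1}$. We also choose a set $\cP$ of rank-one idempotents which spans the matrix algebra and has the following property:
\begin{equation}\label{E:rigid}
\begin{gathered}
\text{if $P\in\cP$, $S\in\widehat G$ is diagonal, and }\tr(CSPS^{-1})=\tr(CP),\\
\text{then } SPS^{-1}=P.
\end{gathered}
\end{equation}
For $GL_n(\R)$, the $C,D,\cP$ of the preceding proof will do. For the unitary groups, take $D=\diag(\zeta,\zeta^2,\dots,\zeta^{n-1},\zeta^{-n(n-1)/2})$ with $\zeta\in\Se$ of infinite order. Let $\cP$ consist of the projections
$$
E_{jj}\quad\text{and}\quad \tfrac12(E_{jj}+E_{kk}+uE_{jk}+\overline uE_{kj}),\qquad j\ne k,\ u\in\Se.
$$
Take $C\in SU_n(\C)$ with $|c_{jk}|\ne|c_{kj}|$ for all $j\ne k$. It exists because each real analytic function $|x_{jk}|^2-|x_{kj}|^2$ on the connected manifold $SU_n(\C)$ is nonzero at the matrix of some $3$-cycle, and so has a nowhere dense zero set. Conjugation by a diagonal unitary fixes $E_{jj}$ and replaces $u$ by some $v\in\Se$. Equality of the traces in \eqref{E:rigid} then means that $(v-u)c_{kj}+\overline{(v-u)}c_{jk}=0$, whence $v=u$.

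Let $\phi$ be a local automorphism. As $\det C=\det D=1$, we can interpolate at $C$ and $D$ by a map $X\mapsto TXT^{-1}$ or $X\mapsto TX^\#T^{-1}$. After composing with its inverse, we may assume that $\phi$ fixes $C$ and $D$. It then suffices to show that $\phi(A)=f(\det A)A$ with $f\in\LM$.

This time we test with the matrices
$$
B=aP+b(I-P)\in G,\qquad P\in\cP,\quad a\ne\pm b.
$$
Both $P$ and $\delta=\det B\in\Gamma$ can be prescribed: choose $b$ in $\R^*$ or in $\Se$, as appropriate, with $b^n\ne\pm\delta$, and put $a=\delta b^{1-n}$. An automorphism fixing $D$ is of the first type with $S$ diagonal. So interpolation at $D$ and $B$ gives
$$
\phi(B)=\gamma_B\bigl(aP'+b(I-P')\bigr),
$$
where $\gamma_B\in\Gamma$ and $P'$ is a conjugate of $P$ by a diagonal element of $\widehat G$. The ratio of the simple eigenvalue of $\phi(B)$ to its multiple eigenvalue is $a/b$, whereas an automorphism of the second type would produce $b/a\ne a/b$. Hence every automorphism which agrees with $\phi$ at $B$ is of the first type and satisfies
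\begin{equation}\label{E:pin}
g(\det B)=\gamma_B,\qquad SPS^{-1}=P'.
\end{equation}

We apply \eqref{E:pin} three times. Interpolation at $B$ and $C$ gives $\tr(CP')=\tr(CP)$, so $P'=P$ by \eqref{E:rigid}. Interpolation at two matrices $B$ of the above form shows that $\gamma_B=f(\det B)$ for a function $f$ on $\Gamma$, and that $f\in\LM$. Finally, given $A\in G$ and $P\in\cP$, choose $B$ with this $P$ and with $\det B=\det A$. Interpolation at $A$ and $B$ gives
$$
\tr(\phi(A)P)=f(\det A)\tr(AP).
$$
Since $\cP$ spans the matrix algebra, $\phi(A)=f(\det A)A$.
\end{proof}

As a supplement, we treat the group $GL_n(\C)$, whose local automorphisms were asked for in \cite{MS}. Put $\omega=e^{2\pi i/n}$. The group is the product of its center and its commutator subgroup $SL_n(\C)$, and these meet in the subgroup generated by $\omega I$. Its automorphisms are therefore the maps
$$
\lambda X\mapsto k(\lambda)\alpha(X),\qquad \lambda\in\C^*,\ X\in SL_n(\C),
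$$
where $k$ and $\alpha$ are automorphisms of $\C^*$ and $SL_n(\C)$ with $\alpha(\omega I)=k(\omega)I$.

\begin{theorem}\label{T:GLC}
A self-map $\phi$ of $GL_n(\C)$ is a local automorphism if and only if there are $T\in GL_n(\C)$, a field endomorphism $\sigma$ of $\C$ and a function $h:\C^*\to\C^*$ with the following properties.
\begin{itemize}
\item[\rm(a)] At any two points, $h$ agrees with an automorphism $k$ of $\C^*$ such that $k(\omega)=\sigma(\omega)$.
\item[\rm(b)] One of the maps $\phi$ and $X\mapsto\phi(X)^\#$ is given by
$$
\lambda A\mapsto h(\lambda)TA_\sigma T^{-1},\qquad \lambda\in\C^*,\ A\in SL_n(\C).
$$
\end{itemize}
\end{theorem}

Property (a) implies $h(\omega\lambda)=\sigma(\omega)h(\lambda)$, so the formula in (b) always defines a map. The functions $h_A$ and the choice $\tr(AP)=1$ in the proof are adapted from \cite{MS}.

\begin{proof}
For sufficiency, use (a) and apply Lemma \ref{L:ext} to $\omega$ and the entries of the two matrices $A$ involved.

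For necessity, Theorem \ref{T:SL} allows us to assume that $\phi(A)=A_\sigma$ on $SL_n(\C)$. Interpolation at $A$ and $\lambda A$ gives $\phi(\lambda A)=h_A(\lambda)A_\sigma$ with a scalar $h_A(\lambda)$. For a rank-one idempotent $P$, let $R_P=2^{n-1}P+\frac12(I-P)\in SL_n(\C)$. Interpolate at $\lambda R_P$ and $\mu A$. Comparing eigenvalues as for \eqref{E:pin}, we see that $\alpha$ is of the first type and $SP_\theta S^{-1}=P_\sigma$, and that
\begin{equation}\label{E:glc}
k(\lambda)=h_{R_P}(\lambda),\qquad h_A(\mu)\,\sigma(\tr(AP))=k(\mu)\,\theta(\tr(AP)).
\end{equation}
If $A$ is not scalar, then $\tr(AP)$ can be given any value $z$. Indeed, choose $x$ with $x,Ax$ linearly independent and put $P=xy^t$, where $y^tx=1$ and $y^tAx=z$.

Take $A=R_Q$ for a rank-one idempotent $Q$. Then also $k(\mu)=h_{R_Q}(\mu)$, and the case $\mu=\lambda$ shows that $h=h_{R_P}$ is independent of $P$. If moreover $\tr(R_QP)=\omega$, then \eqref{E:glc} gives $\sigma(\omega)=\theta(\omega)=k(\omega)$, which proves (a). Next, if $A$ is nonscalar or $A=I$, choose $P$ with $\tr(AP)=1$ and take $\mu=\lambda$ in \eqref{E:glc} to get $h_A=h$. For the remaining matrices $A=\omega^mI$, we have $\phi(\lambda A)=h(\omega^m\lambda)I=h(\lambda)A_\sigma$ by (a).
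\end{proof}

\section{Concluding remarks}

The necessity part of the proof of Theorem \ref{T:SL} uses nothing about $\F$ beyond characteristic zero and Proposition \ref{P:special}(i). It is therefore valid over every field of characteristic zero. The converse depends on the field, through Lemma \ref{L:ext}.

The assumption $n\ge3$ is what leaves room in a test matrix for both the eigenvalue $2$ and a free trace. In $SL_2(\F)$ the eigenvalue $2$ forces the eigenvalue $1/2$, and our argument does not apply.

Theorems \ref{T:G} and \ref{T:GLC} reduce the problem to one about scalar functions. For $\Gamma=\R^*$, the class $\LM$ is described explicitly in \cite[Propositions 3.8 and 3.9]{MS}, and we have nothing to add to that description. We have not attempted a similar one for $\Se$ or $\C^*$.

\end{document}
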